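# Critical exponents of the exclusive queueing process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exclusive queueing process, a discrete time totally asymmetric exclusion process in which customers enter right behind the last one and are served at the first site. We determine the order of growth of the mean length on the whole critical line, for the parallel and the backward sequential update. On the maximal current part of the line the exponent is $1/4$ for the parallel update. For the backward update it is $1-3/(4\sqrt{1-p})$ when the hopping probability $p$ is below $7/16$; the growth is logarithmic at $p=7/16$, and the mean stays bounded above this value. This solves a problem of Arita and Schadschneider, whose simulations had placed the threshold near $0.7$.

**Keywords.** Exclusion process · Free boundary · Critical queue · Last passage percolation · Stochastic inequalities

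## 1 Introduction

A classical queue is described by the number of waiting customers alone, and at critical load this number is of order $\sqrt t$ at time $t$. If the customers occupy space and must walk to the server, the output of the queue is the current of an exclusion process on an interval, whose length is itself determined by the process.

We compute the critical exponents of the standard model of this kind, the exclusive queueing process [1, 18]. Customers sit on the sites $1,2,\dots$, at most one per site. Let $N_t$ be their number at the end of step $t$, and $L_t$ the largest occupied site, with $L_t=0$ for the empty queue. Given $\alpha,\beta,p\in(0,1)$, the moves in step $t$ are:

- with probability $\alpha$ a customer arrives and is placed at $L_{t-1}+1$;
- a customer at site $1$ is served and leaves with probability $\beta$;
- a customer at $x\ge2$ moves to $x-1$ with probability $p$, if that site is empty.

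In the *parallel* update all moves are decided at once from the configuration at the beginning of the step. In the *backward* update the arrival comes first, and then the sites $1,2,3,\dots$ are treated in this order, each according to the current configuration. The queue is empty at time $0$.

Put $q=\sqrt{1-p}$ and $\beta_c=1-q$, and define $\alpha_c$ and $\nu$ as follows.

| | $\beta<\beta_c$ | $\beta=\beta_c$ | $\beta>\beta_c$ |
|---|---|---|---|
| $\alpha_c$, parallel | $\frac{\beta(p-\beta)}{p-\beta^2}$ | $\frac{1-q}2$ | $\frac{1-q}2$ |
| $\alpha_c$, backward | $\frac{\beta(p-\beta)}{p(1-\beta)}$ | $\frac{1-q}{1+q}$ | $\frac{1-q}{1+q}$ |
| $\nu$ | $0$ | $1/2$ | $3/2$ |

Finally set
$$
\kappa=\nu\quad\text{(parallel)},\qquad\kappa=\nu/q\quad\text{(backward)}.
$$
We write $f\asymp g$ if $f/g$ lies between two positive constants depending only on the parameters. The main result is the following.

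**Theorem 1.** *Let $\alpha=\alpha_c$. For both updates and all $t\ge2$,*
$$
EL_t\asymp EN_t\asymp
\begin{cases}
t^{1/2}&\text{if }\kappa<1,\\
t^{1/2}/\log t&\text{if }\kappa=1,\\
t^{1-\kappa/2}&\text{if }1<\kappa<2,\\
\log t&\text{if }\kappa=2,\\
1&\text{if }\kappa>2.
\end{cases}
$$

Thus the exponent is $1/2$ whenever $\beta<\beta_c$. For $\beta>\beta_c$ it is $1/4$ with the parallel update and
$$
\max\Big\{1-\frac3{4\sqrt{1-p}},\,0\Big\}\tag{1.1}
$$
with the backward update, for which the mean length is bounded exactly when $p>7/16$.

The process is an irreducible Markov chain on the configurations that can be reached from the empty one. We also classify this chain.

**Theorem 2.** *For both updates the chain is positive recurrent if $\alpha<\alpha_c$ and transient if $\alpha>\alpha_c$. At $\alpha=\alpha_c$ it is null recurrent if $\kappa\le1$ and positive recurrent if $\kappa>1$. In the last case its invariant law $\Pi$ satisfies*
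$$
\Pi(L\ge r)\asymp\Pi(N\ge r)\asymp r^{1-\kappa},\qquad r\ge1.
$$

Both theorems are proved in Subsection 5.3.

A formal computation explains $\kappa$. Let $\beta\ge\beta_c$. If the waiting time of a customer is $y$, the length of the queue is about $W=(1-q)y$. In an exclusion process on $W$ sites the mean time between services is approximately $\alpha_c^{-1}-\nu(1+q)/((1-q)W)$. The services fluctuate subdiffusively, so to leading order the noise comes from the interarrival times, whose variance is $\sigma^2=(1-\alpha_c)/\alpha_c^2$. As a function of the customer index $n$, the waiting time should therefore follow
$$
dy=-\frac{\kappa\sigma^2}{2y}\,dn+\sigma\,d\mathsf B_n,\tag{1.2}
$$
with $\mathsf B$ a Brownian motion. This is a Bessel process of dimension $1-\kappa$, with invariant density $y^{-\kappa}$. The drift is the same for the two updates, but the variances differ by the factor $q$. This is the origin of the non-universal exponent (1.1).

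The usual route to exact results for exclusion processes is an explicit invariant measure. For the parallel update one is known [6], and most of Theorem 2 can be read from it in that case. It does not give the time dependence, which was known rigorously only for $p=1$ [2]. For the backward update no invariant measure is known, and even the position of the critical line rested on simulations [3, 5].

Theorem 1 answers questions of Arita and Schadschneider [4]. They measured the exponents $1/2$ and $1/4$ and left the explanation of the latter as an open problem. For the backward update they found an exponent depending on $p$, of unknown form [5, Section 9], which seemed to vanish above $p_c\approx0.7$. They also mentioned as alternatives that the mean length might always converge or always diverge. Theorem 1 confirms their main scenario, identifies the exponent, and corrects the threshold to $7/16$.

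Our proof does not need the invariant measure of the queue. We cut the sequence of customers into blocks and, in each block, enclose the queue between two systems of fixed length. The two bounds are close enough to preserve the drift in (1.2). Enclosing a free boundary between two ordered evolutions, whose boundaries are updated only at discrete times, is the barrier technique of De Masi, Ferrari and Presutti [10]. Here the duration of a block depends on the state, and the errors must be summable over all scales.

The systems of fixed length are last passage percolation models, through the correspondence that goes back to Rost [17]. Their stationary measures were constructed by Barraquand, Corwin and Yang [8], and integral formulas for them are in [7]. The finite size correction to the current is also known from the matrix ansatz [9, 16]. We use the exponential tilting of Rains [15] and of Emrah, Janjigian and Seppäläinen [11], and Lyapunov functions of Lamperti type [12, 14]. We prove the versions of these tools that we need.

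In Section 2 we give a graphical construction and describe the waiting times in terms of paths. Section 3 contains the estimates for systems of fixed length, and Section 4 the barriers. In Section 5 we analyse a busy period and prove the theorems. Section 6 summarizes what has and has not been obtained.

## 2 The exclusive queue

Let $\mathrm{Geo}(\theta)$ be the law $(1-\theta)\theta^k$, $k\ge0$. Put $\chi=1$ for the parallel update and $\chi=0$ for the backward one. Let $b=(1-\beta)/q\in(0,1/q)$ and $\bar b=\max\{b,1\}$, so that $\beta\ge\beta_c$ means $b\le1$. Define
$$
A(u)=\frac{qu}{1-qu},\quad H(u)=\frac q{u-q},\qquad A=A(\bar b),\quad H=H(\bar b),\quad\mu=A+H,\quad\lambda=1+A.
$$
With $\sigma^2=(1-\alpha_c)/\alpha_c^2$, substitution gives
$$
\alpha_c^{-1}=1+\chi+\mu,\qquad\kappa\sigma^2=2\nu(1+\mu)\lambda.\tag{2.1}
$$
The letters $c,C$ denote positive constants depending only on the parameters.

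**Graphical construction.** Customer $n$ arrives in step $T_n$, and $T_0=0$. The variables $\tau_n=T_n-T_{n-1}$ are independent and geometric on $\{1,2,\dots\}$, with mean $1/\alpha$. Independently, take independent weights
$$
w(n,1)\sim\mathrm{Geo}(qb),\qquad w(n,x)\sim\mathrm{Geo}(q^2),\quad x\ge2.
$$
The weight $w(n,x)$ is the number of failed attempts of customer $n$ to leave $x$ once it is free to do so. Let $\mathcal F_n$ be generated by $\tau_k$ and $w(k,\cdot)$, $k\le n$.

Call $\ell_n$ the site where customer $n$ enters and $G(n,x)$ the step in which it leaves $x$. Set $G(n,x)=-\infty$ if $x>\ell_n$ or $n=0$. Then $\ell_n=1+\#\{x:G(n-1,x)\ge T_n\}$, and the update rules read
$$
G(n,x)=w(n,x)+\max\{G(n,x+1)+1,\ G^*(n,x)+\chi\},\tag{2.2}
$$
where
$$
G^*(n,x)=\begin{cases}T_n&\text{if }x=1,\\ G(n-1,x-1)&\text{if }x\ge2\text{ and }G(n-1,x-1)\ge T_n,\\ -\infty&\text{otherwise.}\end{cases}
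$$
Moreover
$$
N_t=\#\{n:T_n\le t<G(n,1)\},\qquad L_t=\max\{x:\ T_n\le t<G(n,x)\text{ for some }n\}.
$$
The next lemma is Loynes' argument [13].

**Lemma 3.** *$EN_t$ and $EL_t$ are nondecreasing in $t$.*

*Proof.* Start a second queue, empty, at time $-1$. Use the same arrivals from step $1$ on, with the same weights. It may have one additional customer, numbered $0$. The recursion (2.2) is nondecreasing in $G(n-1,\cdot)$, so all values of $G$ are at least as large in the second queue. Hence so are $N_t$ and $L_t$. ∎

**Levels.** Let $D_n=G(n,1)-T_n$ be the waiting time of customer $n$, and put
$$
U(n,x)=G(n,x)-T_n+\lambda x,\qquad Y_n=U(n,1)=D_n+\lambda,\qquad M_n=\max_xU(n,x).
$$
For $x\le\ell_n$ we have $T_n\le G(n,x)\le G(n,1)-(x-1)$. Therefore
$$
\lambda\ell_n\le M_n,\qquad\ell_n\le Y_n\le M_n\le\lambda Y_n.\tag{2.3}
$$
Also, by (2.2),
$$
\ell_{n+1}\le\ell_n+1,\qquad D_{n+1}\le D_n+\sum_{x\le\ell_n+1}\big(w(n+1,x)+1\big).\tag{2.4}
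$$

Customer $n$ opens a busy period if $\ell_n=1$. The busy periods are independent and identically distributed. We call $B=\min\{n\ge1:\ell_{n+1}=1\}$ the number of customers in the first one.

**Paths.** We call $(n,x)$ a cell, in row $n$ and column $x\ge1$. A path is a sequence of *advances* $(n,x)\to(n,x-1)$ and *relays* $(n,x)\to(n+1,x+1)$. A step ending at $z$ has value $w(z)-A$ if it is an advance and $w(z)-H$ if it is a relay. The sum of the values along a path $\gamma$ is $\Gamma(\gamma)$. With $S_n=T_n-n/\alpha_c$, put
$$
\tilde\Gamma(\gamma)=\Gamma(\gamma)-(S_{n'}-S_n)
$$
when $\gamma$ goes from row $n$ to row $n'$.

**Lemma 4.** *(a) Let $n'>n\ge0$ and $x'\le\ell_{n'}$. There is a path $\gamma$ from a cell $u$ to $(n',x')$, using only cells $(k,x)$ with $x\le\ell_k$, such that $U(n',x')=U(u)+\tilde\Gamma(\gamma)$. Either $u$ is in row $n$ and $\gamma$ begins with a relay, or $u=(k,1)$ with $k>n$ and $U(u)=\chi+\lambda+w(k,1)$.*

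*(b) Let $\gamma$ start at $(n,1)$, and let $\gamma_z$ be its part up to the cell $z$. Suppose that*
$$
Y_n+\tilde\Gamma(\gamma_z)\ge\lambda x+\tau_{k+1}
$$
*whenever $\gamma$ makes a relay from $z=(k,x)$. Then $U(z)\ge Y_n+\tilde\Gamma(\gamma_z)$ for all $z\in\gamma$, and $\ell_k\ge2$ in every row $k>n$ reached by $\gamma$.*

*Proof.* By (2.1), equation (2.2) says that $U(z)$ is the maximum of $U(z')+\tilde\Gamma(z'\to z)$ over the allowed steps into $z$ and, if $z=(k,1)$, of $\chi+\lambda+w(k,1)$. Advances are always allowed. The relay from $(k,x)$ is allowed if and only if $G(k,x)\ge T_{k+1}$, that is, $U(k,x)\ge\lambda x+\tau_{k+1}$. Tracing the maximum backwards gives (a), and induction along $\gamma$ gives (b). ∎

## 3 The process in a strip

### 3.1 Results

This section concerns only the weights, which we extend to all rows $n\in\mathbb Z$. The strip of width $W\ge2$ consists of the columns $1,\dots,W$. Let $\Gamma_W(u,v)$ be the largest value of $\Gamma$ on paths from $u$ to $v$ in the strip, or $-\infty$ if there are none. Put
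$$
\Gamma^0_W(m)=\Gamma_W\big((0,1),(m,1)\big).
$$
Let $\Gamma^+_W(m)$ be the largest value of $\Gamma$ on paths in the strip that go from row $0$ to row $m$ and begin with a relay. Then $\Gamma^0_W(m)\le\Gamma_W^+(m)$, and both depend only on the weights in rows $1,\dots,m$.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability at most $C_kW^{-k}$ for every $k$. We take polynomially many intersections of such events without comment.

**Proposition 5.** *Let $W\to\infty$ with $m\asymp W^{1.9}$, and let $\Xi$ be $\Gamma_W^0(m)$ or $\Gamma^+_W(m)$. Then:*

1. *$E\Xi=-\nu(1+\mu)m/W+O(W^{4/5})$.*
2. *$E\Xi^2\le Cm$, and $E\Xi^2\le CmW^{-1/25}$ if $b\le1$.*
3. *W.o.p., $\Xi\ge-CW^{0.955}$ and every path in rows $0,\dots,m$ of the strip has $\Gamma(\gamma)\le CW^{0.955}$.*

The proof is completed in Subsection 3.4.

### 3.2 Stationary solutions

A *solution* is a family $g(n,x)$, $n\ge-1$, $1\le x\le W$, such that
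$$
g(n,x)=w(n,x)+\max\{g(n,x+1),\,g(n-1,x-1)\},\qquad n\ge0,\tag{3.1}
$$
cells outside the strip being omitted. Put $\hat g(n,x)=g(n,x)-n\mu+(x-1)A$. Then $\Gamma_W(u,v)\le\hat g(v)-\hat g(u)$ in the rows $n\ge0$, and
$$
\hat g(n',x')=\max_x\big\{\hat g(n,x)+\Gamma_W((n,x),(n',x'))\big\},\qquad0\le n<n'.\tag{3.2}
$$
For $d,d'\ge0$ define
$$
K(d,d')=\sum_{k=0}^{d\wedge d'}q^{d+d'-2k}=\frac{q^{|d-d'|}-q^{d+d'+2}}{1-q^2},\qquad Z_W=\sum_{d\ge0}b^dK^W(d,0).
$$
Let $\Phi(u)=[(1-qu)(1-q/u)]^{-1}$, and note that $(1-q^2)\Phi(u)=1+A(u)+H(u)$.

The measure in the next proof and its invariance are due to [8].

**Lemma 6.** *For every $b\in(0,1/q)$ and $W\ge2$ there is a solution for which the law of $(g(n,x)-g(n,x+1))_{x<W}$ does not depend on $n$. This law has density at most $\Phi(\bar b)^W/Z_W$ with respect to independent $\mathrm{Geo}(q\bar b)$ variables. Moreover*
$$
v_W:=E[g(n+1,1)-g(n,1)]=(1-q^2)\frac{Z_{W+1}}{Z_W}-1.
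$$

*Proof.* For $\Lambda,\Lambda'\in\mathbb Z^2$ put $|\Lambda|=\Lambda_1+\Lambda_2$ and
$$
s(\Lambda/\Lambda')=q^{|\Lambda|-|\Lambda'|}\,\mathbf 1\{\Lambda_1\ge\Lambda_1'\ge\Lambda_2\ge\Lambda'_2\}.
$$
Consider sequences $\Lambda^1,\dots,\Lambda^W$, up to a common shift of all coordinates, with weight
$$
b^{d_1}q^{d_W}\prod_{x<W}s(\Lambda^x/\Lambda^{x+1}),\qquad d_x=\Lambda^x_1-\Lambda_2^x.\tag{3.3}
$$
Write $\Lambda^x-\Lambda^{x+1}=(i_x,j_x)$. The constraints are $0\le i_x\le d_x$ and $j_x\ge0$, and we have $d_{x+1}=d_x-i_x+j_x$. The sum of $q^{i_x+j_x}$ at fixed $d_x,d_{x+1}$ is $K(d_x,d_{x+1})$, and $q^d=K(d,0)$. So the total weight is $Z_W$.

Since $d_1=d_W+\sum_x(i_x-j_x)$, the weight (3.3) is at most
$$
(q\bar b)^{d_W}\prod_{x<W}(q\bar b)^{i_x}(q/\bar b)^{j_x}.
$$
Summing over $d_W$ and the $j_x$ shows that $Z_W<\infty$ and gives the density bound for $(i_x)$.

*Invariance.* Update the sites in the order $W,W-1,\dots,1$. At its turn, a site is the lower argument of each factor $s$ in which it occurs. We make it the upper argument of these factors and resample it from the new weight, given the other sites. After all updates the weight has the form (3.3) again. It remains to see that a single update does not change the marginal weight of the other sites.

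Let $a_1^\pm$ be the maximum and minimum of the first coordinates of the one or two neighbours, and $a_2^\pm$ those of their second coordinates. The old value $\Lambda$ ranges over $a_2^+\le\Lambda_1\le a_1^-$, $\Lambda_2\le a_2^-$. The new value $\Lambda'$ ranges over $\Lambda_1'\ge a_1^+$, $a_2^+\le\Lambda_2'\le a_1^-$. The map
$$
\Lambda_1'=a_1^++a_2^--\Lambda_2,\qquad\Lambda_2'=a_1^-+a_2^+-\Lambda_1
$$
is a bijection between these sets. It preserves the product of the factors $s$, and at $x=1,W$ it also preserves $d_x$. The marginal is therefore unchanged.

Under the new conditional law, $\Lambda_1'-a_1^+$ is $\mathrm{Geo}(q^2)$ if $x\ge2$ and $\mathrm{Geo}(qb)$ if $x=1$, whatever the other sites are. Hence the first coordinates evolve by (3.1).

*Growth rate.* By stationarity we may compute $v_W$ in column $W$, which gives $v_W=Ei_{W-1}+q^2/(1-q^2)$. Given the sites up to $W-1$, with $d_{W-1}=d$, the pair $(i,j)=(i_{W-1},j_{W-1})$ has weight $q^{i+j}q^{d-i+j}=q^{d+2j}$. So $i$ is uniform on $\{0,\dots,d\}$ and $j$ is $\mathrm{Geo}(q^2)$. It follows that $v_W=Ed_W$. The same computation gives $K^2(d,0)=(d+1)q^d/(1-q^2)$, and thus $(1-q^2)Z_{W+1}/Z_W=E[d_W+1]$. ∎

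We shall use these solutions for our fixed $b$, and also for the auxiliary parameter
$$
b'=\bar b\,(1+W^{-1/5}),
$$
with $W$ large. Quantities that refer to $b'$ carry a prime.

**Lemma 7.** *We have $Z_W\ge cW^{-3/2}\Phi(\bar b)^W$ and*
$$
\delta_W:=v_W-\mu=-\frac{\nu(1+\mu)}W+O(W^{-2}).
$$
*For large $W$, also $Z'_W\ge cW^{-3/2}\Phi(b')^W$ and $v'_W-\mu\ge cW^{-2/5}$.*

*Proof.* Let $P_W$ be the $W$-fold convolution of the law $q^{|k|}(1-q)/(1+q)$ on $\mathbb Z$, whose generating function is $\Phi(u)/\Phi(1)$. The kernel $K/\Phi(1)$ is convolution with this law, acting on functions that are odd about $-1$. Therefore
$$
\frac{Z_W}{\Phi(1)^W}=\sum_{d\ge0}b^d\,[P_W(d)-P_W(d+2)].\tag{3.4}
$$

If $b>1$, the right side equals
$$
(1-b^{-2})\big(\Phi(b)/\Phi(1)\big)^W+O(1),
$$
with an error bounded uniformly in $b\in(1,1/q)$. Since $\Phi(b)>\Phi(1)$, this proves the claims for fixed $b>1$. For $b'$ we have $1-b'^{-2}\ge cW^{-1/5}$ and $\Phi(b')-\Phi(\bar b)\ge cW^{-2/5}$. The main term is then at least $cW^{-1/5}e^{cW^{3/5}}$, so $v'_W=(1-q^2)\Phi(b')-1+O(W^{-2})$, and the claims for $b'$ follow.

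If $b\le1$, Fourier inversion turns (3.4) into
$$
\frac2\pi\int_0^\pi\frac{\sin^2\omega}{|1-be^{i\omega}|^2}\Big(\frac{(1-q)^2}{|1-qe^{i\omega}|^2}\Big)^Wd\omega.
$$
The case $b=1$ is obtained by letting $b\uparrow1$. Near $0$ the first factor is a positive constant times $\omega^{2\nu-1}(1+O(\omega^2))$. Write the second as $e^{-Ws}$. Up to an exponentially small term, the integral becomes $\int s^{\nu-1}(c+O(s))e^{-Ws}ds$ over a neighbourhood of $0$. Hence
$$
Z_W\asymp W^{-\nu}\Phi(1)^W,\qquad\frac{Z_{W+1}}{Z_W}=\Phi(1)\Big(1-\frac\nu W+O(W^{-2})\Big),
$$
and Lemma 6 concludes the proof. ∎

The density in Lemma 6 is thus at most $CW^{3/2}$. By Bernstein's inequality, the oscillation $O_n=\max_x|\hat g(n,x)-\hat g(n,1)|$ satisfies
$$
O_n\le W^{3/5}\ \text{ w.o.p.},\qquad EO_n\le CW^{3/5}.\tag{3.5}
$$
The same bounds hold for $O_n'=\max_x|g'(n,x)-g'(n,1)+(x-1)A(b')|$.

### 3.3 Fluctuations

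For $m\le W^2$ put $R(m)=W^{3/5}+m^{1/2}W^{1/200}$.

**Lemma 8.** *Let $\Xi$ be the maximum, over a fixed nonempty family of paths in rows $0,\dots,m$ of the strip, of $\Gamma(\gamma)$ plus a constant depending on $\gamma$. Then $|\Xi-E\Xi|\le R(m)$ w.o.p. and $\operatorname{Var}\Xi\le C(m+W)$. The bounds are uniform in the family and in the constants, and hold also with $b'$ in place of $b$.*

*Proof.* Each step increases $2n-x$ by one. So a path meets each of the at most $2m+W$ lines $\{2n-x=\text{const}\}$ at most once. Truncate the weights at $W^{1/400}$. This changes nothing w.o.p., and changes the mean by $o(1)$. The bounded differences inequality, with each line as one coordinate, gives the first claim.

A variable $X\sim\mathrm{Geo}(\theta)$ satisfies the Poincaré inequality
$$
\operatorname{Var}f(X)\le C_\theta\,E\big[(f(X)-f(X-1))^2;\,X\ge1\big],
$$
which tensorizes by the Efron–Stein inequality. Fix a maximizing path. Lowering one weight by $1$ changes $\Xi$ by at most $1$, and only if its cell is on that path. There are at most $2m+W$ such cells. ∎

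By (3.5), $E\Gamma_W((n,x),(n',x'))\le(n'-n)\delta_W+CW^{3/5}$, and $\delta_W\le CW^{-2}$. So Lemma 8 gives, for $m\le W^2$,
$$
\text{w.o.p. every path in rows }0,\dots,m\text{ of the strip has }\Gamma(\gamma)\le CR(m).\tag{3.6}
$$

For $b\le1$ we need a subdiffusive bound. It comes from the tilting argument of [11, 15]. Let $\Gamma^0_\infty(m)$ be defined without restriction on the columns.

**Lemma 9.** *For small $s>0$ and all $m\ge1$, $Ee^{s\Gamma^0_\infty(m)}\le e^{Cs^2m}$. If $b\le1$, the bound improves to $e^{Cs^3m}$.*

*Proof.* Let $F(n,x)$, $1\le x\le n+1$, be the largest sum of weights along a path from $(0,1)$ to $(n,x)$, the first cell excluded. Then $\Gamma^0_\infty(m)=F(m,1)-m\mu$. We increase $F$ stochastically by giving the law $\mathrm{Geo}(q\bar b)$ to the weights in column $1$, and the law $\mathrm{Geo}(qe^{-s}/\bar b)$ to the weights $w(n,n+1)$, $1\le n\le m$.

The latter weights add up to $F(m,m+1)$. Tilting by $e^{sF(m,m+1)}$ changes their law to $\mathrm{Geo}(q/\bar b)$. We claim that, under the tilted measure, the increments $J(n,x)=F(n,x)-F(n,x+1)$, $1\le x\le n$, of each row are independent $\mathrm{Geo}(q\bar b)$ variables.

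Put $I(n,x)=F(n,x)-F(n-1,x-1)$. Then $I(n,n+1)=w(n,n+1)$ and $J(n,1)=w(n,1)$. For $2\le x\le n$, writing $I=I(n,x+1)$ and $J=J(n-1,x-1)$,
$$
I(n,x)=w(n,x)+(I-J)^+,\qquad J(n,x)=w(n,x)+(J-I)^+.
$$
If $I\sim\mathrm{Geo}(q/\bar b)$ and $J\sim\mathrm{Geo}(q\bar b)$ are independent, then $I\wedge J$ is $\mathrm{Geo}(q^2)$ and independent of $I-J$. So the new pair has the same law as $(I,J)$. The claim follows by induction on $n$ and, within a row, on decreasing $x$.

Consequently
$$
Ee^{sF(m,1)}\le\Big(\frac{1-qe^{-s}/\bar b}{1-q/\bar b}\cdot\frac{1-q\bar b}{1-q\bar be^s}\Big)^m.
$$
The logarithm of the bracket is $\mu s+O(s^2)$. For $\bar b=1$ it is odd in $s$, so the error is $O(s^3)$. ∎

### 3.4 Crossing the strip

For $W\le k<m$ we have
$$
\Gamma^0_W(m)\ge\min_x\Gamma_W((0,1),(k,x))+\max_x\Gamma_W((k,x),(m,1)).
$$
Applying (3.2) and (3.5) to the last term gives
$$
E\Gamma^0_W(m)\ge E\min_x\Gamma_W((0,1),(k,x))+(m-k)\delta_W-CW^{3/5}.\tag{3.7}
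$$
Every step has value at least $-\mu$. Taking $k=W$, and using this trivial bound directly when $m\le W$, we get
$$
E\Gamma^0_W(m)\ge-Cm/W-CW\qquad\text{for all }m\ge0,\ W\ge2.\tag{3.8}
$$
The term $CW$ is larger than the correction we want to detect. The next lemma reduces it.

**Lemma 10.** *Let $k=\lceil W^{3/2}\rceil$. W.o.p., $\Gamma_W((0,1),(k,x))\ge-CW^{4/5}$ for all $x\le W$.*

*Proof.* Note that $R(k)\le CW^{0.755}$. By (3.8) in the narrower strip of width $\lceil W^{3/4}\rceil$, we have $E\Gamma^0_W(j)\ge-CW^{3/4}$ for $j\le k$. Lemma 8 then gives, w.o.p.,
$$
\Gamma^0_W(j)\ge-W^{4/5},\qquad0\le j\le k.\tag{3.9}
$$

Let $g'$ be the stationary solution with parameter $b'$, built with new weights in column $1$ and the original ones elsewhere. We centre it as before: $\hat g'(n,x)=g'(n,x)-n\mu+(x-1)A$.

The difference $g'(n,1)-g'(0,1)$ has mean $nv_W'$. By (3.2) it is within $O'_0$ of a variable to which Lemma 8 applies. Using also the bound on $O'_n$, we obtain w.o.p., for $0\le n\le k$ and $x\le W$,
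$$
\hat g'(n,x)-\hat g'(0,1)=n(v_W'-\mu)-(x-1)\big(A(b')-A\big)+O(R(k)).\tag{3.10}
$$
The middle term is $O(W^{4/5})$.

Work on the events (3.6), (3.9) and (3.10), and trace a maximizing path for $g'(k,x)$ back to row $0$. By Lemma 7, $\hat g'$ increases along it by at least $cW^{11/10}-CW^{4/5}$. If the path avoided column $1$, it would use only original weights, and this would contradict (3.6). So it has a last visit $(j,1)$ to that column, after which it uses only original weights. By (3.10),
$$
\Gamma_W((j,1),(k,x))\ge\hat g'(k,x)-\hat g'(j,1)\ge-CW^{4/5}.
$$
Adding (3.9) proves the lemma. ∎

**Proof of Proposition 5.** The minimum in (3.7) is always at least $-Ck$. So Lemma 10 gives $E\Gamma^0_W(m)\ge m\delta_W-CW^{4/5}$. In the other direction,
$$
\Gamma^+_W(m)\le\hat g(m,1)-\hat g(0,1)+O_0+O_m,
$$
whose mean is at most $m\delta_W+CW^{3/5}$. With Lemma 7 this proves item 1.

Item 3 follows from item 1, Lemma 8 and (3.6), since $R(m)\le CW^{0.955}$.

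The first bound in item 2 follows from item 1 and Lemma 8. Now let $b\le1$. Lemma 9 with $s=m^{-1/3}$ bounds the mean of the positive part of $\Gamma^0_W(m)$ by $Cm^{1/3}$. Together with item 1, this gives $E|\Gamma_W^0(m)|\le CW^{0.9}$. The same bound holds for $\Gamma^+_W(m)$, because $\Gamma_W^+(m)-\Gamma^0_W(m)$ is nonnegative and has mean $O(W^{4/5})$. By item 3, and since the moments of $\Xi$ grow polynomially in $W$,
$$
E\Xi^2\le CW^{0.955}E|\Xi|+O(1)\le CmW^{-1/25}.\qquad∎
$$

## 4 The barriers

From here until the last proof of Section 5 we take $\alpha=\alpha_c$. Then $S_n$ is a centred random walk whose steps have variance $\sigma^2$.

Fix a row $n$ and a large number $y$. Put $\epsilon=1/25$ and
$$
m=m(y)=\lfloor y^{1.9}\rfloor,\qquad\varrho=y^{1-\epsilon},\qquad W_-=\Big\lfloor\frac{y-\varrho}\lambda\Big\rfloor,\qquad W_+=\Big\lceil\frac{y+\varrho}\lambda\Big\rceil+1.
$$
With the passage values shifted so that they start from row $n$, define
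$$
X^-=\Gamma^0_{W_-}(m)-(S_{n+m}-S_n),\qquad X^+=\Gamma^+_{W_+}(m)-(S_{n+m}-S_n).
$$
Let $\mathcal E$ be the event that the following three conditions hold:

- $\Gamma(\gamma)\le\varrho/8$ for every path in the strip of width $W_+$ whose cells, except possibly the first, lie in rows $n+1,\dots,n+m$;
- $\Gamma^0_{W_-}(m)\ge-\varrho/8$;
- $|S_k-S_n|$, $\tau_k$ and $w(k,1)$ are at most $\varrho/8$ for $n<k\le n+m$.

The triple $(X^-,X^+,\mathcal E)$ is independent of $\mathcal F_n$. By Proposition 5 and Bernstein's inequality, $\mathcal E$ holds w.o.p. as $y\to\infty$. On $\mathcal E$ we have $|X^\pm|\le\varrho/4$.

**Proposition 11.** *For large $y$ the following holds on $\mathcal E$.*

*(a) If $M_n\le y$, then $M_k\le y+\varrho$ for $n\le k\le n+m$, and $M_{n+m}\le y+X^+$.*

*(b) If $Y_n\ge y$, then $Y_k\ge y/(2\lambda)$ and $\ell_k\ge2$ for $n<k\le n+m$, and $Y_{n+m}\ge y+X^-$.*

*Proof.* (a) Suppose that $M_j\le y+\varrho$ for $n\le j<k$. By (2.3) and (2.4), $\ell_j\le W_+$ for $n\le j\le k$. So the path that Lemma 4(a) gives for $U(k,x)$ lies in the strip of width $W_+$.

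If this path starts in row $n$, then $U(k,x)\le y+\varrho/4$, and $U(k,x)\le y+X^+$ when $k=n+m$. If it starts in a later row, then $U(k,x)\le\chi+\lambda+\varrho/2\le y-\varrho$, which implies both bounds. Induction on $k$ completes the proof.

(b) Let $\gamma$ maximize $\Gamma^0_{W_-}(m)$. Its total value is at least $-\varrho/8$, and each final part has value at most $\varrho/8$. So each initial part has value at least $-\varrho/4$. At a cell $z=(k,x)$ of $\gamma$ we thus have
$$
Y_n+\tilde\Gamma(\gamma_z)\ge y-3\varrho/8\ge\lambda x+5\varrho/8.
$$
Lemma 4(b) applies. It gives $Y_{n+m}\ge y+X^-$, and also $\ell_k\ge2$ and $M_k\ge y-\varrho$ for $n<k\le n+m$. The bound on $Y_k$ follows from (2.3). ∎

**Moments of the barriers.** We have $W_\pm=(y/\lambda)(1+O(y^{-\epsilon}))$, and the weights are independent of the arrivals. Let $X$ be either $X^-$ or $X^+$, and put $\sigma_y^2=EX^2/m$. Proposition 5 and (2.1) give
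$$
EX=-\frac{\kappa\sigma^2}2\frac my+O(my^{-1-\epsilon}),\qquad\sigma^2\le\sigma_y^2\le C,\qquad\kappa(\sigma_y^2-\sigma^2)=O(y^{-\epsilon}).\tag{4.1}
$$
The last estimate is trivial for $b>1$, where $\kappa=0$. Restricting the first two moments of $X$ to $\mathcal E$ changes them by less than any power of $1/y$.

Define
$$
\mathcal Lf(y)=E[f(y+X);\mathcal E]-f(y),\qquad f_\pm(y)=y^{1+\kappa}\pm y^{1+\kappa-\epsilon/2}.
$$

**Lemma 12.** *For large $y$ and for both choices of $X$,*
$$
\mathcal Lf_+\le-cm\,y^{\kappa-1-\epsilon/2},\qquad\mathcal Lf_-\ge0,\qquad\mathcal Ly^{3+\kappa}\ge cm\,y^{1+\kappa}.
$$

*Proof.* Since $E[|X|^3;\mathcal E]\le C\varrho m$, Taylor's formula and (4.1) give, for fixed $s>0$,
$$
\mathcal Ly^s=m\,y^{s-2}\Big\{\frac s2(s-1-\kappa)\,\sigma_y^2+O(y^{-\epsilon})\Big\}.
$$
Apply this with $s=1+\kappa$, $s=1+\kappa-\epsilon/2$ and $s=3+\kappa$. ∎

## 5 The busy period

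Fix a large power of two $y_*$, above which the results of Section 4 hold. For $j=0,1$ put
$$
V_j(n)=\sum_{1\le k\le\sqrt n}k^{j-\kappa}.
$$
Then $V_j(2n)\asymp V_j(n)$, and $V_j(n)$ is comparable to the sum of $r^{1+j-\kappa}$ over the powers of two $r\le\sqrt n$. The ratio $V_1(t)/V_0(t)$ has the order displayed in Theorem 1.

### 5.1 Upper bounds

**Proposition 13.** *For all $n\ge1$,*
$$
E[B\wedge n]\le CV_0(n),\qquad E\sum_{k\le B\wedge n}Y_k\le CV_1(n).
$$
*If $\kappa>1$, then $E\,\#\{k\le B:Y_k\ge r\}\le Cr^{1-\kappa}$ for $r\ge1$.*

*Proof.* Define stopping times by $n_0=1$ and $n_{i+1}=n_i+m_i$, as follows. Let $y_i=M_{n_i}$ if $n_i\le B$, and $y_i=0$ otherwise. Let $m_i=m(y_i)$ if $y_i\ge y_*$, and $m_i=1$ otherwise. We call $i$ *low* if $0<y_i<y_*$.

At a low index, the event $\tau_{n_i+1}>y_*$ ends the busy period, and it has a fixed positive probability. So the number of low indices has finite mean.

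Suppose $y_i>0$, and let $M^*_i$ be the maximum of $M_k$ over $n_i\le k\le n_{i+1}$. By (2.3) and (2.4),
$$
M_i^*\le\lambda y_i+\lambda\sum_{j\le m_i}\ \sum_{x\le y_i+m_i}\big(w(n_i+j,x)+1\big).
$$
The conditional moments of the right side are polynomial in $y_i$. Hence, when $y_i\ge y_*$, the complement of $\mathcal E$ contributes $O(1)$ to every conditional moment of $M^*_i$. With Proposition 11(a) this gives, for low indices as well,
$$
E\big[(M_i^*)^s\mid\mathcal F_{n_i}\big]\le C_s\,y_i^s,\qquad s>0.\tag{5.1}
$$

If $y_i=y\ge y_*$, let $\zeta$ equal $f_+(y+X^+)$ on $\mathcal E$ and $f_+(M_i^*)$ off $\mathcal E$. Then $f_+(y_{i+1})\le\zeta$. Since $y_*$ is large, the negative drift in Lemma 12 absorbs the $O(1)$ contribution of $\mathcal E^c$, and
$$
E[\zeta\mid\mathcal F_{n_i}]\le f_+(y).\tag{5.2}
$$
At a low index the conditional mean of $f_+(y_{i+1})$ is at most $C$.

Put $\hat y_k=y_i$ for $n_i\le k<n_{i+1}$. For fixed $k$ this index $i$ is a bounded stopping time for the filtration $(\mathcal F_{n_i})$. Optional stopping gives
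$$
E\,\hat y_k^{\,1+\kappa}\le C\qquad\text{for all }k.\tag{5.3}
$$

We next bound the time spent at scale $r$, where $r\ge y_*$ is a power of two. The function
$$
\psi(u)=r^{1+\kappa}\big(1-e^{-u/r^{1+\kappa}}\big)
$$
is increasing and concave, and $0\le\psi(u)\le u$. By (5.2) and Jensen's inequality, $\psi(f_+(y_i))$ has nonpositive drift when $y_i\ge y_*$.

If $y_i\in[r,2r)$, then $\psi''\le-cr^{-1-\kappa}$ on the range of $\zeta$ on $\mathcal E$. Also, by (4.1),
$$
E\big[(\zeta-f_+(y_i))^2;\mathcal E\mid\mathcal F_{n_i}\big]\ge cr^{2\kappa}m_i.
$$
The drift is then at most $-cr^{\kappa-1}m_i$. The low indices contribute a bounded amount in total. Summing the drifts, we obtain
$$
E\,\#\{k:r\le\hat y_k<2r\}\le Cr^{1-\kappa}.\tag{5.4}
$$
For $1\le r<y_*$, (5.4) follows from the bound on the number of low indices.

If $k\le B$, then $\hat y_k\ge1$. Use (5.4) for the scales $r\le\sqrt n$ and (5.3) for $\hat y_k>\sqrt n$. This gives
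$$
E[B\wedge n]\le CV_0(n)+Cn^{(1-\kappa)/2},\qquad\sum_{k\le n}E\hat y_k\le CV_1(n)+Cn^{1-\kappa/2}.
$$
In each bound the second term is at most a constant times the first. By (5.1), $E[Y_k;k\le B]\le CE\hat y_k$, and the first two claims follow.

Finally let $\kappa>1$. By (5.1) with $s=\kappa$, Markov's inequality and (5.4),
$$
E\,\#\{k\le B:Y_k\ge r\}\le C\sum_{j\ge0}2^{j(1-\kappa)}\min\{1,(2^j/r)^\kappa\}\le Cr^{1-\kappa}.\qquad∎
$$

### 5.2 Lower bounds

**Proposition 14.** *There is $K_0$ such that, for all $r\ge1$,*
$$
P\Big(\#\{k\le B\wedge K_0r^2:D_k\ge r\}\ge cr^2\Big)\ge cr^{-1-\kappa}.
$$

*Proof.* For bounded $r$ it suffices to consider the first customer, so let $r$ be large. Put $z_0=2y_*$ and $n_0=1$, and condition on $Y_1\ge z_0$, an event of positive probability.

While $z_i\ge y_*$, use the lower barrier in row $n_i$ with $y=z_i$, and set
$$
n_{i+1}=n_i+m(z_i),\qquad z_{i+1}=(z_i+X^-)\mathbf 1_{\mathcal E}.
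$$
This is a Markov chain. By Proposition 11(b), as long as $z_i>0$ we have $n_i\le B$ and $Y_{n_i}\ge z_i$.

*Reaching the level $r$.* Let $J$ be the first index with $z_J\notin[y_*,r)$. Then $z_J<2r$. Up to $J$ the process $z_i^{3+\kappa}$ is bounded and has drift at least $c$, so $EJ<\infty$. By Lemma 12, $f_-(z_i)$ is a submartingale and $f_+(z_i)$ a supermartingale up to $J$. Since $f_-(z_0)>f_-(y_*)$, optional stopping gives
$$
P(z_J\ge r)\asymp r^{-1-\kappa}.\tag{5.5}
$$

For a large constant $K_1$, Lemma 12 also shows that $n_if_+(z_i)-K_1z_i^{3+\kappa}$ is a supermartingale up to $J$. Hence, by (5.5),
$$
E[n_Jf_+(z_J)]\le C+K_1Ez_J^{3+\kappa}\le Cr^2.
$$
So $P(z_J\ge r,\ n_J>K_2r^2)\le Cr^{-1-\kappa}/K_2$. For $K_2$ large, we conclude that
$$
P(z_J\ge r,\ n_J\le K_2r^2)\ge cr^{-1-\kappa}.
$$

*Staying at that level.* On this event, continue the chain until $|z_i-z_J|\ge r/2$ or $n_i-n_J\ge c_0r^2$. By (4.1), the drift of $(z_i-z_J)^2$ is at most $Cm(z_i)$ until then. The conditional probability that the first alternative holds at the stopping time is therefore at most
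$$
Cr^{-2}\big(c_0r^2+m(3r)\big).
$$
This is below $1/2$ for small $c_0$ and large $r$.

Otherwise, Proposition 11(b) gives at least $c_0r^2$ customers of the first busy period with $Y_k\ge r/(4\lambda)$, all with index at most $Cr^2$. Replace $r$ by $8\lambda r$ and recall that $D_k=Y_k-\lambda$. ∎

### 5.3 Growth and recurrence

Proposition 14 implies $P(B\ge k)\ge ck^{-(1+\kappa)/2}$. Together with Proposition 13, this gives
$$
E[B\wedge n]\asymp V_0(n).\tag{5.6}
$$

**Proof of Theorem 1.** Let $u_n$ be the expected number of busy periods opened by the customers $1,\dots,n$. Wald's identity, applied to the busy period sizes truncated at $n$, gives $n\le u_nE[B\wedge n]\le2n$. Thus $u_n\asymp n/V_0(n)$.

For $T_k\le t<T_{k+1}$ we have $L_t\le\ell_k\le Y_k$. Also $\tau_{k+1}$ is independent of $\mathcal F_k$, and $T_{n+1}>n$. Therefore
$$
\sum_{t\le n}EL_t\le\frac1\alpha\sum_{k\le n}EY_k.\tag{5.7}
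$$
By Proposition 13, the right side is at most
$$
\frac{u_n}\alpha\,E\sum_{k\le B\wedge n}Y_k\le Cn\frac{V_1(n)}{V_0(n)}.
$$

In the other direction, Proposition 14 gives $E\,\#\{k\le B\wedge n:D_k\ge r\}\ge cr^{1-\kappa}$ for $1\le r\le\sqrt{n/K_0}$. So, for large $n$,
$$
\sum_{k\le2n}E[D_k\wedge n]\ge u_n\sum_{r=1}^nE\,\#\{k\le B\wedge n:D_k\ge r\}\ge cn\frac{V_1(n)}{V_0(n)}.
$$
Customer $k$ is counted in $N_t$ at $D_k$ consecutive times, starting from $T_k$. Moreover $T_{2n}\le4n/\alpha$ except on an event of exponentially small probability. Hence
$$
\sum_{t\le(1+4/\alpha)n}EN_t\ge cn\frac{V_1(n)}{V_0(n)}.
$$

By Lemma 3 and $V_j(2n)\asymp V_j(n)$, these bounds on time averages give
$$
c\,\frac{V_1(t)}{V_0(t)}\le EN_t\le EL_t\le C\,\frac{V_1(t)}{V_0(t)}
$$
for large $t$. Bounded values of $t$ are absorbed in the constants. ∎

**Proof of Theorem 2.** *The case $\alpha=\alpha_c$.* By (5.6), $E[B\wedge n]=o(n)$. So $B<\infty$ almost surely, and the chain is recurrent. The regeneration cycle $[T_1,T_{B+1})$ has mean length $EB/\alpha$. By (5.6) this is finite exactly when $\kappa>1$.

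Let $\kappa>1$. The $\Pi$-probability of a set is the mean time spent in it during a cycle, divided by $EB/\alpha$. The argument for (5.7), with Proposition 13, gives
$$
\Pi(L\ge r)\le C\,E\,\#\{k\le B:Y_k\ge r\}\le Cr^{1-\kappa}.
$$

For the lower bound let $r$ be a large integer. Suppose that $D_k>r$ and that at least $\alpha r/2$ customers arrive in the $r$ steps after $T_k$. Nobody overtakes customer $k$, so $N_{T_k+r}\ge\alpha r/2$. The condition on the arrivals is independent of $\mathcal F_k$ and has probability at least $1/2$. The times $T_k+r$ are distinct for distinct $k$. Thus Proposition 14 gives $\Pi(N\ge\alpha r/2)\ge cr^{1-\kappa}$. Since $N\le L$, both tail estimates follow.

*The case $\alpha<\alpha_c$.* Sections 2 and 3 apply for every $\alpha$, and $S_n$ now has positive drift. Lemma 4(a), with initial row $0$, gives
$$
Y_n\le\max_{k\le n}\Big\{\chi+\lambda+w(k,1)+\Gamma_\infty((k,1),(n,1))-(S_n-S_k)\Big\}.
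$$
For each $k$ the three random terms are independent. By Lemma 9, for small $s>0$,
$$
Ee^{sY_n}\le C\sum_{j\ge0}e^{(Cs^2-cs)j}<\infty.
$$
By (5.7), the time averages of $EL_t$ are bounded. Only finitely many configurations have a given length, so the chain is positive recurrent.

*The case $\alpha>\alpha_c$.* By (3.8) we can fix $W$, and then $m$, so that
$$
E\Gamma^0_W(m)+m(\alpha_c^{-1}-\alpha^{-1})>0.
$$
Let $\gamma$ be the concatenation of maximizing paths in the strip from $(1+jm,1)$ to $(1+(j+1)m,1)$, $j\ge0$. At these cells $\tilde\Gamma(\gamma_z)$ is a random walk with positive drift.

At a relay from $z=(k,x)$, the quantity $\tilde\Gamma(\gamma_z)-\tau_{k+1}$ is below the last value of this walk by at most $2m\mu$ plus the sum of the interarrival times of the block. These bounds are identically distributed and integrable. Hence the infimum of $\tilde\Gamma(\gamma_z)-\tau_{k+1}$ over all relays is almost surely finite.

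This infimum is independent of $Y_1$, which is unbounded. So with positive probability the hypothesis of Lemma 4(b) holds along all of $\gamma$. On that event $B=\infty$, and the chain is transient. ∎

## 6 Conclusions

Theorem 1 gives the order of the mean length and of the mean number of customers at every point of the critical line with $p,\beta\in(0,1)$, for both updates. Theorem 2 identifies this line rigorously and gives the stationary tails on it. Both results are governed by the single number $\kappa$, which compares the finite size correction of the current with the variance of the arrivals.

For the backward update with $\beta>\beta_c$, the order parameter $\lim_t(EL_t)^{-1}$ of [4] is positive on the critical line exactly when $p>7/16$. The logarithmic growth at $p=7/16$ may explain why simulations place the threshold higher.

At the multicritical point $\beta=\beta_c$ the backward update has two further thresholds. The mean grows like $\sqrt t$ for $p<3/4$ and like $\sqrt t/\log t$ at $p=3/4$. For $p>3/4$ the chain is positive recurrent. The exponent is $1-1/(4\sqrt{1-p})$ for $3/4<p<15/16$, and the mean is bounded exactly for $p>15/16$.

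We have not computed the multiplicative constants, nor the exponent for the convergence of $EN_t/EL_t$ that is also measured in [4]. The barriers have the drift and, for $\beta\ge\beta_c$, the variance of (1.2), but we have not proved that the rescaled queue converges to this diffusion.

## References

1. C. Arita. Queueing process with excluded-volume effect. *Phys. Rev. E* 80, 051119 (2009).
2. C. Arita and A. Schadschneider. Exact dynamical state of the exclusive queueing process with deterministic hopping. *Phys. Rev. E* 84, 051127 (2011).
3. C. Arita and A. Schadschneider. Density profiles of the exclusive queueing process. *J. Stat. Mech.* P12004 (2012).
4. C. Arita and A. Schadschneider. Critical behavior of the exclusive queueing process. *EPL* 104, 30004 (2013).
5. C. Arita and A. Schadschneider. Exclusive queueing processes and their application to traffic systems. *Math. Models Methods Appl. Sci.* 25 (2015). arXiv:1409.4731.
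6. C. Arita and D. Yanagisawa. Exclusive queueing process with discrete time. *J. Stat. Phys.* 141, 829 (2010).
7. G. Barraquand. Integral formulas for two-layer Schur and Whittaker processes. arXiv:2409.08927.
8. G. Barraquand, I. Corwin and Z. Yang. Stationary measures for integrable polymers on a strip. *Invent. Math.* 237 (2024). arXiv:2306.05983.
9. J. Brankov. Finite-size scaling in the steady state of the fully asymmetric exclusion process. arXiv:nlin/0201064.
10. A. De Masi, P. A. Ferrari and E. Presutti. Symmetric simple exclusion process with free boundaries. *Probab. Theory Related Fields* 161, 155–193 (2015).
11. E. Emrah, C. Janjigian and T. Seppäläinen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.
12. J. Lamperti. Criteria for the recurrence or transience of stochastic process I. *J. Math. Anal. Appl.* 1, 314–330 (1960).
13. R. M. Loynes. The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* 58, 497–520 (1962).
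14. M. Menshikov, S. Popov and A. Wade. *Non-homogeneous Random Walks*. Cambridge University Press (2017).
15. E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.
16. N. Rajewsky, L. Santen, A. Schadschneider and M. Schreckenberg. The asymmetric exclusion process: comparison of update procedures. *J. Stat. Phys.* 92, 151 (1998).
17. H. Rost. Nonequilibrium behaviour of a many particle process: density profile and local equilibria. *Z. Wahrsch. Verw. Gebiete* 58, 41–53 (1981).
18. D. Yanagisawa, A. Tomoeda, R. Jiang and K. Nishinari. Excluded volume effect in queueing theory. *JSIAM Lett.* 2, 61 (2010).
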